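\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Limit laws for soliton lengths]{Limit laws for soliton lengths across the
phase transition of the box-ball system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the box-ball system with $\kappa$ colors started from $n$ independent
boxes whose common distribution may depend on $n$, and we find the joint
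asymptotic law of the longest solitons throughout the double jump phase
transition. There is an explicit time scale $T$ such that, whenever
$n/T\to\infty$ and whatever the number of colors, the top soliton lengths are
close in total variation to the top points of an explicit Poisson process. In the
supercritical phase they are joined by one independent Gaussian condensate. For
fixed $\kappa$ the remaining range is a critical window of width $n^{-1/2}$, where
the limit is given by Brownian last passage percolation on a cylinder. The main
tool is that the number of solitons of length at least $k$ is additive under
concatenation up to an error of one. This also gives concentration, with absolute
constants, for every row of the invariant Young diagram.
\end{abstract}

\maketitle

\section{Introduction}

The box-ball system is a cellular automaton discovered by Takahashi and Satsuma
\cite{TS} and extended to several colors by Takahashi \cite{Tak}. A state of the
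$\kappa$-color system assigns a letter from $\{0,1,\ldots,\kappa\}$ to each of the
boxes $1,2,\ldots$. The letter $0$ marks an empty box, and only finitely many
letters are nonzero. In one time step every ball jumps once, to the nearest empty
box on its right. The colors take turns in the order $\kappa,\ldots,1$, and balls
of one color jump in order from left to right. For example,
\[
\setlength\arraycolsep{3pt}
\begin{array}{r|cccccccccccccc}
s=0&2&1&0&1&2&2&1&0&0&0&0&0&0&\cdots\\
1&0&0&2&0&1&1&0&2&2&1&0&0&0&\cdots\\
2&0&0&0&2&0&0&1&1&0&0&2&2&1&\cdots
\end{array}
\]
Every state eventually separates into \emph{solitons}, which are nonincreasing
strings of balls that travel at speed equal to their length. Above they are $2$,
$11$ and $221$. Their lengths $\lambda_1\ge\lambda_2\ge\cdots$, padded with zeros,
are the columns of a Young diagram. Its $k$th row $\rho_k$ is the number of
solitons of length at least $k$.

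Fill the first $n$ boxes independently according to a probability vector
$p=(p_0,\ldots,p_\kappa)$, leave the others empty, and write $\lambda_j(n)$ and
$\rho_k(n)$ for the resulting columns and rows. For $\kappa=1$, Levine, Lyu and
Pike \cite{LLP} showed that $\lambda_1(n)$ has order $\log n$, $\sqrt n$ or $n$
according as $p_1<p_0$, $p_1=p_0$ or $p_1>p_0$. Lewis, Lyu, Pylyavskyy and Sen
\cite{LLPS} found the corresponding transition for every $\kappa$. Both papers
keep $p$ fixed, and for most of the top solitons they give estimates rather than
laws. Here we determine the joint law, and we let $p$ depend arbitrarily on $n$.
Table~\ref{table} gives the comparison.

\begin{table}[h]
\centering\small
\begin{tabular}{l|l|l}
most likely letter & \cite{LLPS}, $p$ fixed & Theorem \ref{thm:col}, $p=p(n)$\\ \hline
the empty box & $\lambda_j$ up to $O(1)$ & joint law: Poisson\\
a tie & law of $\lambda_1$, order of $\lambda_j$ & joint law in a window: Brownian\\
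one color & law of $\lambda_1$, order of $\lambda_j$ & joint law: Gaussian $\times$ Poisson
\end{tabular}
\medskip
\caption{The top soliton lengths in the three phases.}
\label{table}
\end{table}

\subsection{Related work}

For $\kappa=1$, the paper \cite{LLP} gives the joint limit at $p_1=1/2$. Away from
that point it gives a central limit theorem for the condensate and nonmatching
bounds on the distribution functions of the logarithmic solitons. The closest work
for general $\kappa$ is \cite{LLPS}, from which we use the stationary law of the
unbounded carrier. Our Lemma~\ref{lem:lpp}(i) is a reformulation of its
Greene--Kleitman formula, and Theorem~\ref{thm:col}(ii) is a short step from that
formula. Most of the work below goes into the other two phases and into
Theorem~\ref{thm:row}. For fixed $k$ and $p$, the limit of $\rho_k(n)/n$ was found
by Kuniba, Lyu and Okado \cite{KLO}. Kuniba and Lyu \cite{KL} proved the strong
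law, large deviations and a central limit theorem.

Several of our tools have relatives elsewhere. Imamura, Mucciconi, Sasamoto and
Scrimshaw \cite{IMSS} express the soliton lengths of a different, two-dimensional
automaton through last passage percolation on a cylinder. Bukh and Cox \cite{BC}
compare a random word with a periodic one using a particle system on a ring. Our
passage times are a variant in which a periodic letter may be matched repeatedly.
Brownian limits for monotone subsequences of random words appear in \cite{HL}. The
alternating passages behind Theorem~\ref{thm:explicit}(ii) go back to Neveu and
Pitman \cite{NP}, and Perez \cite{Perez} used them to find the law of the $k$th
longest bar in the barcode of Brownian motion.

\subsection{Notation}

Put $N=\kappa+1$. A \emph{word} is a finite sequence of letters, identified with
the state obtained by appending empty boxes. Intervals $(s,t]$ consist of integers
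and may be empty. We write $X_I$ for the restriction of $X$ to $I$, and $S_i(I)$
for the number of letters $i$ in it. For the whole word we write $S_i$. The
constants $c,C>0$ are absolute and may change from line to line. For random
variables, $O(\cdot)$ is meant in probability. The standard normal distribution
function is $\Phi$.

\subsection{Main results}

Let $q=\max_i p_i$. We assume $q<1$ throughout. If the maximum is attained at a
single letter $m$, set
\[
T=\sum_{i\ne m}\frac{p_i}{(q-p_i)^2},\qquad \mu=\sum_{i\neq m}\frac{p_i}{q-p_i},
\]
and otherwise set $T=\infty$. With $h_k$ the complete homogeneous symmetric
polynomial of degree $k$ in $p_0,\ldots,p_\kappa$, let
\[
\eta_k=\frac{h_k}{h_{k-1}}-\frac{h_{k+1}}{h_k},\qquad k\ge1 .
\]
This equals $s_{(k,k)}(p)/(h_kh_{k-1})$, where $s_{(k,k)}$ is a Schur polynomial,
so it is positive. Our first result controls every row.

\begin{mainthm}\label{thm:row}
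\leavevmode
\begin{description}
\item[(i)] \textup{(Mean)} For all $\kappa,p,n,k$, we have
$|\EE\rho_k(n)-n\eta_k|\le1$.
\item[(ii)] \textup{(Concentration)} For all $\kappa,p,n,k$ and $x>0$,
\[
\PP\{|\rho_k(n)-n\eta_k|\ge x\}\le C\exp\Big(-\frac{cx^2}{n\eta_k+x}\Big).
\]
\item[(iii)] \textup{(CLT)} Fix $\kappa$, and let $p$ and $k$ depend on $n$ so that
$n\eta_k\to\infty$. Then $\Var\rho_k(n)$ has order $n\eta_k$, and
$(\rho_k(n)-n\eta_k)/\sqrt{\Var\rho_k(n)}\Rightarrow\mathcal N(0,1)$.
\end{description}
\end{mainthm}

By (i), $\eta_k$ is nonincreasing in $k$ and $\sum_k\eta_k\le 1$. Let
$\Pi_1\ge\Pi_2\ge\cdots$ be the points, padded with zeros, of the Poisson process
on $\{1,2,\ldots\}$ that has mean $n(\eta_k-\eta_{k+1})$ at $k$. Thus
\[
\PP\{\Pi_j<k\}=e^{-n\eta_k}\sum_{i=0}^{j-1}\frac{(n\eta_k)^i}{i!}.
\]
The following is our main result.

\begin{mainthm}\label{thm:col}
Fix $j\ge1$, let $n\to\infty$, and let $p$ depend on $n$. In \textup{(i)} and
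\textup{(iii)}, $\kappa$ may depend on $n$ as well.
\begin{description}
\item[(i)] \textup{(Subcritical phase)} If $n/T\to\infty$ and $m=0$, then
\[
\dtv\big([\lambda_1(n),\ldots,\lambda_j(n)],\,[\Pi_1,\ldots,\Pi_j]\big)\to0 .
\]

\item[(ii)] \textup{(Critical window)} Fix $\kappa$. Suppose that $p\to p^\circ$,
that $\sqrt n(p_i-q)\to\beta_i\in[-\infty,0]$ for each $i$, and that
$\A=\{i:\beta_i>-\infty\}$ has at least two elements. Let $(B_0,\ldots,B_\kappa)$
be a centered Brownian motion with covariances
$p_i^\circ\one\{i=i'\}-p^\circ_ip^\circ_{i'}$, and put $Y_i(t)=B_i(t)+\beta_it$
for $i\in\A$. For $l\ge1$, let $a_1\cdots a_r$ be what remains of the word
$0\,(\kappa\cdots1\,0)^l$ when the letters outside $\A$ are erased, and define
\begin{equation}\label{eq:BLPP}
\LL_l=\sup_{0=t_0\le t_1\le\cdots\le t_r=1}\ \sum_{i=1}^r
\big(Y_{a_i}(t_i)-Y_{a_i}(t_{i-1})\big).
\end{equation}
Then, with $\Lambda_l=\LL_l-\LL_{l-1}$ for $l\geq 2$,
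\[
n^{-1/2}\big[\lambda_1(n)-n(q-p_0),\lambda_2(n),\ldots,\lambda_j(n)\big]
\Rightarrow[\LL_1-B_0(1),\Lambda_2,\ldots,\Lambda_j].
\]
All joint moments converge, and each $\Lambda_l$ is almost surely positive.

\item[(iii)] \textup{(Supercritical phase)} If $n/T\to\infty$ and $m\ne0$, then
\[
\dtv\big([\lambda_2(n),\ldots,\lambda_{j+1}(n)],\,[\Pi_1,\ldots,\Pi_j]\big)\to0 .
\]
If moreover $s_n^2:=n\big(q+p_0-(q-p_0)^2\big)\to\infty$, then, uniformly in
$x\in\mathbb R$ and $E\subseteq\Z^j$,
\begin{multline*}
\PP\Big\{\frac{\lambda_1(n)-n(q-p_0)-\mu}{s_n}\le x,\
[\lambda_2(n),\ldots,\lambda_{j+1}(n)]\in E\Big\}\\
=\Phi(x)\,\PP\{[\Pi_1,\ldots,\Pi_j]\in E\}+o(1).
\end{multline*}
\end{description}
\end{mainthm}

For fixed $\kappa$ the three cases are exhaustive. Indeed, any sequence $p(n)$ has
a subsequence along which the limits in (ii) exist, and $|\A|=1$ forces
$n/T\to\infty$. The condition $n/T\to\infty$ is also sharp, since the Poisson
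approximation fails in the window (Remark~\ref{rem:sharp}). When $\kappa=1$ the
window is $p_1=1/2+O(n^{-1/2})$. In general it includes ties between colors that
are more likely than the empty box. If $0\in\A$, we write
$\Lambda_1=\LL_1-Y_0(1)$ for the limit of $\lambda_1(n)/\sqrt n$.

Our last theorem makes the limits explicit in the main cases and describes the part
of the diagram between the top columns and the top rows.

\begin{mainthm}\label{thm:explicit}
\leavevmode
\begin{description}
\item[(i)] \textup{(One leading letter)} Fix $j$, $\kappa$ and $p$ with $T<\infty$.
Let $\theta q$ be the second largest entry of $p$, let $r$ be its multiplicity, and
set
\[
\alpha=\frac{q(1-\theta)}{(r-1)!}\prod_{i\ne m}\Big(1-\frac{p_i}{q}\Big)
\prod_{i:\,p_i<\theta q}\Big(1-\frac{p_i}{\theta q}\Big)^{-1},
\qquad \nu=\alpha nk^{r-1}\theta^k .
\]
Then $\PP\{\lambda_{j+\one\{m\ne0\}}(n)<k\}=e^{-\nu}\sum_{i<j}\nu^i/i!+o(1)$,
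uniformly in $k\ge1$.

\item[(ii)] \textup{(Two leading letters)} In Theorem \textup{\ref{thm:col}(ii)},
let $\A=\{a,a'\}$, where $a$ precedes $a'$ in the list $0,\kappa,\ldots,1$. Put
$\sigma=\sqrt{2p_a^\circ}$ and $\beta=(\beta_{a'}-\beta_a)/\sigma$. Let $g=2j-1$ if
$0\in\A$ and $g=2j-2$ otherwise, and assume $g\ge1$. For $y>0$,
\[
\PP\{\Lambda_j\ge\sigma y\}=\PP\{\tau_1+\cdots+\tau_g\le1\},
\]
where the $\tau_i$ are independent and, with $\omega=\sqrt{\beta^2+2s}$ and
$\pm=(-1)^{i-1}$,
\[
\EE e^{-s\tau_i}=\frac{\omega e^{\pm\beta y}}{\omega\cosh(\omega y)\pm\beta\sinh(\omega y)}.
\]
If $\beta=0$, the probability equals
$2^{g+1}\sum_{i\ge0}(-1)^i\binom{g+i-1}{i}\big(1-\Phi((g+2i)y)\big)$.

\item[(iii)] \textup{(Intermediate solitons)} Fix $\kappa$ and $p$, and let
$j\to\infty$ with $j=o(n)$. If $q$ is attained by $d\ge2$ letters, then
$\lambda_j(n)/\sqrt{(d-1)qn/j}\to1$ in probability. If it is attained by one
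letter, then
\[
\lambda_j(n)=\log_{1/\theta}(n/j)+(r-1)\log_{1/\theta}\log(n/j)+O(1).
\]
\end{description}
\end{mainthm}

For $\kappa=1$ and $p_1=1/2$, part (ii) gives
$\PP\{\Lambda_j\ge y\}\sim4^j(1-\Phi((2j-1)y))$ as $y\to\infty$. The $j$th highest
excursion of reflected Brownian motion has the same tail with $2^{j+1}$ in place of
$4^j$ \cite[Section 6]{LLP}. The two laws therefore differ for every $j\ge2$, as
conjectured at the end of that section.

We do not obtain a closed formula for the distribution function of $\Lambda_j$ when
$|\A|\ge3$, or for the variance in Theorem~\ref{thm:row}(iii). When
$\kappa\to\infty$ and $n=O(T)$, only Theorem~\ref{thm:row}(i) and (ii) apply.

\subsection{Outline and organization}

Section~\ref{sec:comb} expresses the Young diagram through passage times on a
cylinder and describes what happens when a word is cut in two.
Section~\ref{sec:carrier} studies the neighborhood of a cut in a random word.
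Section~\ref{sec:rows} proves Theorem~\ref{thm:row}(i) and (ii). The three parts of
Theorem~\ref{thm:col} are proved in Sections~\ref{sec:sub}, \ref{sec:crit} and
\ref{sec:super}. Section~\ref{sec:explicit} derives Theorem~\ref{thm:explicit} and
Theorem~\ref{thm:row}(iii). The proofs of the three combinatorial lemmas are in
Appendix~\ref{app}.

\section{Constructing the Young diagram from passage times}\label{sec:comb}

\subsection{Carriers}

A \emph{carrier of capacity $k$} is a multiset of $k$ letters, initially all $0$,
that reads a word from left to right. On reading $x$, it ejects the first letter it
holds in the cyclic order $x-1,x-2,\ldots,0,\kappa,\ldots,x$, and then takes in
$x$. It \emph{scores} if the ejected letter is smaller than $x$. Let $E_k$ be its
total score, with $E_0=0$. Fukuda, Okado and Yamada \cite{FOY} proved that
\begin{equation}\label{eq:FOY}
E_k=\rho_1+\cdots+\rho_k=\sum_j\min(k,\lambda_j);
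\end{equation}
see \cite[Section 3.2]{KL} for the conventions used here.

\begin{lemma}\label{lem:mono}
At all times, the carrier of capacity $k$ consists of the carrier of capacity $k-1$
and one extra letter. Appending a letter to a word increases $\rho_k$ by $0$ or
$1$.
\end{lemma}

\subsection{Passage times on a cylinder}

Give each \emph{level} $b\in\Z$ the color $\chi(b)=-b\bmod N$. Levels
$0,1,\ldots,N$ then have colors $0,\kappa,\ldots,1,0$. For a word $X$ of length
$n$, a \emph{path} is a nondecreasing map $\Gamma:(0,n]\to\Z$, and its
\emph{weight} is $\#\{t:\chi(\Gamma(t))=X_t\}$. For $a\le b$, let $L(a,b)=L_X(a,b)$
be the largest weight of a path with values in $[a,b]$. Clearly
$L(a+N,b+N)=L(a,b)$. We abbreviate $L_{X_I}$ to $L_I$.

\begin{lemma}\label{lem:lpp}
\leavevmode
\begin{description}
\item[(i)] $L(0,jN)=S_0+\lambda_1+\cdots+\lambda_j$ for all $j\ge0$.
\item[(ii)] Let $1\le b\le\kappa$. After reading $X$, a carrier of capacity greater
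than $n$ holds exactly $L(0,b)-S_0$ letters from $\{\chi(1),\ldots,\chi(b)\}$.
\end{description}
\end{lemma}

Define the \emph{gain} of an interval by $V(I)=L_I(1,\kappa)-S_0(I)$. A path in
$[0,jN]$ spends $j$ disjoint intervals, possibly empty, strictly between
consecutive multiples of $N$. At all other times it collects the zeros. Hence
\begin{equation}\label{eq:GK}
\lambda_1+\cdots+\lambda_j=\max_{I_1,\ldots,I_j\text{ disjoint}}\ \sum_{i=1}^jV(I_i).
\end{equation}
Subtracting $jy$ and maximizing over $j$ gives, for $y\ge0$,
\begin{equation}\label{eq:Psi}
\Psi_y(X):=\sum_j(\lambda_j-y)_+=\max\sum_i\big(V(I_i)-y\big),
\end{equation}
where the maximum is over finite families of disjoint intervals. Note that
$\rho_l=\Psi_{l-1}-\Psi_l$.

\subsection{Concatenation}

The next lemma underlies Theorem~\ref{thm:row}. Its constant does not depend on $k$
or $\kappa$.

\begin{lemma}\label{lem:add}
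For all words $X,Y$ and all $k\ge1$, $\ |\rho_k(XY)-\rho_k(X)-\rho_k(Y)|\le1$.
\end{lemma}

The error vanishes unless an interval of large gain crosses the cut.

\begin{prop}\label{prop:cut}
If every interval of $XY$ that meets both $X$ and $Y$ has gain less than $k$, then
$\rho_l(XY)=\rho_l(X)+\rho_l(Y)$ for all $l\ge k$.
\end{prop}

\begin{proof}
Intervals of gain at most $y$ can be dropped from \eqref{eq:Psi}. So
$\Psi_y(XY)=\Psi_y(X)+\Psi_y(Y)$ for all $y\ge k-1$.
\end{proof}

\section{Random box-ball system and the stationary carrier}\label{sec:carrier}

In this section $T<\infty$ and $m=0$. Put $\theta_i=p_i/q$, let
$G_1,\ldots,G_\kappa$ be independent with $\PP\{G_i=l\}=(1-\theta_i)\theta_i^l$ for
$l\ge0$, and let $\Sigma=\sum_iG_i$. Then
\[
\EE\Sigma=\mu,\qquad v:=\Var\Sigma=\sum_i\frac{\theta_i}{(1-\theta_i)^2}=qT .
\]
Since $h_k=q^k\,\PP\{\Sigma\le k\}/\PP\{\Sigma=0\}$, we have
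\begin{equation}\label{eq:eta}
\eta_k=q(u_k-u_{k+1}),\qquad\text{where } u_k=\frac{\PP\{\Sigma=k\}}{\PP\{\Sigma<k\}} .
\end{equation}
We use the following result \cite[Theorem 2.3(i)]{LLPS}: if a carrier of capacity
greater than $n$ reads $n$ independent letters with law $p$, then its numbers of
balls of colors $1,\ldots,\kappa$ converge in law to $(G_1,\ldots,G_\kappa)$ as
$n\to\infty$. Colors of probability zero never occur and can be ignored.

Extend the random word to an i.i.d.\ sequence $(X_t)_{t\in\Z}$. For
$1\le b\le\kappa$, set
\[
A_b^-(t)=\sup_{s\le t}\big[L_{(s,t]}(1,b)-S_0(s,t]\big],\qquad
A_b^+(t)=\sup_{u\ge t}\big[L_{(t,u]}(b,\kappa)-S_0(t,u]\big].
\]
The largest gain of an interval across $t$ is
\[
H_t:=\sup_{s\le t\le u}V(s,u]=\max_{1\le b\le\kappa}\big(A^-_b(t)+A^+_b(t)\big).
\]
We write $\delta_k=\PP\{H_0\ge k\}$.

\begin{prop}\label{prop:A}
The vectors $(A^-_b(t))_b$ and $(A_b^+(t))_b$ have the laws of
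$(\sum_{a\le b}G_{\chi(a)})_b$ and $(\sum_{a\ge b}G_{\chi(a)})_b$ respectively,
where $a$ ranges over $[1,\kappa]$. For $x>0$,
\begin{equation}\label{eq:Htail}
\PP\{H_0\ge\mu+(1+2x)\sqrt v\}\le 2/x^2 .
\end{equation}
\end{prop}

\begin{proof}
The quantity $L_{(t-n,t]}(0,b)-S_0(t-n,t]$ is the supremum defining $A_b^-(t)$,
restricted to $s\ge t-n$. Letting $n\to\infty$, Lemma~\ref{lem:lpp}(ii) and the
result just quoted give the law of $A^-$. Reversing time, and replacing each letter
$x$ by $-x\bmod N$ and each level $b$ by $N-b$, gives the law of $A^+$. Finally,
$\EE A_b^-+\EE A_b^+=\mu+\EE G_{\chi(b)}\le\mu+\sqrt v$. So \eqref{eq:Htail}
follows from Kolmogorov's maximal inequality applied to each vector.
\end{proof}

The next proposition shows that $T$ is the time scale of these suprema.

\begin{prop}\label{prop:short}
For each $b$ and each integer $\ell\ge1$, the supremum defining $A^\pm_b(t)$ is
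attained by an interval of length at most $\ell$ with probability at least
$1-6T/\ell$.
\end{prop}

\begin{proof}
By symmetry it suffices to treat $A_b^-(t)$. Let $I$ be the shortest maximizing
interval. Delete each zero independently with a small probability $\eps$. What
remains is an i.i.d.\ word with ratios $\theta_i/(1-\eps)$, and $A_b^-(t)$ grows by
at least the number of zeros deleted from $I$. By Proposition~\ref{prop:A},
\[
\eps\,\EE S_0(I)\le\sum_i\Big(\frac{\theta_i}{1-\eps-\theta_i}-\frac{\theta_i}{1-\theta_i}\Big).
\]
Letting $\eps\to0$ gives $\EE S_0(I)\le v$. If $|I|>\ell$, then either
$S_0(I)\ge q\ell/2$ or $S_0(t-\ell,t]<q\ell/2$. By the inequalities of Markov and
Chebyshev, these events have probabilities at most $2T/\ell$ and $4(1-q)/(q\ell)$.
It remains to note that $T\ge(1-q)/q^2$.
\end{proof}

\section{Asymptotics for the rows}\label{sec:rows}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:row}(i)}]
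Lemma~\ref{lem:add} gives $|\EE\rho_k(Mn)-M\,\EE\rho_k(n)|\le M$. If all $p_i>0$,
then $\rho_k(n)/n\to\eta_k$ almost surely by \cite[Theorem 2.1]{KL}. Divide by $M$
and let $M\to\infty$, using bounded convergence. The resulting inequality extends
to all $p$ by continuity.
\end{proof}

Cut $(0,n]$ into $M$ consecutive blocks, let $Z_i$ be the value of $\rho_k$ on the
$i$th block, and put $R=\rho_k(n)-\sum_iZ_i$. Write the word as $PYQ$, where $Y$ is
the $i$th block. By Lemma~\ref{lem:add},
\begin{equation}\label{eq:three}
|\rho_k(n)-Z_i-\rho_k(P)-\rho_k(Q)|\le2 .
\end{equation}
So changing one block changes $R$ by at most $4$. The bounded differences
inequalities give
\begin{equation}\label{eq:R}
\PP\{|R-\EE R|\ge x\}\le2e^{-x^2/(8M)},\qquad \Var R\le4M .
\end{equation}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:row}(ii)}]
Let $\ell=\lceil1/\eta_k\rceil$, so that $\EE\rho_k(\ell)\le3$ by (i). Let $\tau$
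be the first $t$ with $\rho_k(t)=6$. By Lemma~\ref{lem:mono},
$\PP\{\tau\le\ell\}=\PP\{\rho_k(\ell)\ge6\}\le1/2$. On this event,
Lemmas~\ref{lem:mono} and \ref{lem:add} give
$\rho_k(\ell)\le7+\rho_k(X_{(\tau,\tau+\ell]})$. Since $\tau$ is a stopping time,
induction yields $\PP\{\rho_k(\ell)\ge7i\}\le2^{-i}$.

Now use $M=\lceil n/\ell\rceil\le n\eta_k+1$ blocks of length at most $\ell$. The
$Z_i$ are independent and have uniformly exponential tails. Bernstein's inequality
and \eqref{eq:R} give
\[
\PP\{|\rho_k(n)-\EE\rho_k(n)|\ge x\}\le4\exp\big(-c\min(x^2/M,x)\big).
\]
Together with (i), this proves the claim for $x\ge2$. For $x<2$ it is trivial once
$C$ is large.
\end{proof}

\section{Top soliton lengths in the subcritical regime}\label{sec:sub}

\subsection{Overview and main lemmas}

Throughout this section $T<\infty$ and $m=0$. The plan is to cut the word into
blocks at places that no long soliton notices. The first lemma says that a typical
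place has this property.

\begin{lemma}\label{lem:delta}
Along any sequence of triples $(\kappa,p,k)$ with $T\eta_k\to0$, we have
$\delta_k\to0$.
\end{lemma}

For given $k$, let $\Xi(X)=(\#\{j:\lambda_j(X)=l\})_{l\ge k}$, so that
$\|\Xi(X)\|_1=\rho_k(X)$. Put $\iota=(\eta_l-\eta_{l+1})_{l\ge k}$, and let
$\mathrm{Poi}(\cdot)$ denote a vector of independent Poisson variables with the
indicated means.

\begin{lemma}\label{lem:poisson}
For all $k\ge1$ and $1\le M\le n$,
\[
\dtv\big(\Xi(X_{(0,n]}),\mathrm{Poi}(n\iota)\big)\le C\Big(M\delta_k+\frac{(n\eta_k)^2}{M}\Big).
\]
\end{lemma}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:col}(i)}]
Fix a large $K$, and let $k$ be the least positive integer with $n\eta_k\le K$. Then
$T\eta_k\to0$, so $\delta_k\to0$. Choose $M\to\infty$ with $M\le n$ and
$M\delta_k\to0$. By Lemma~\ref{lem:poisson}, we can couple $(\lambda_i(n))$ and
$(\Pi_i)$ so that their entries of size at least $k$ agree with probability
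$1-o(1)$.

If $k>1$, then $n\eta_{k-1}>K$. By Theorem~\ref{thm:row}(ii), both
$\lambda_{j+1}(n)\ge k-1$ and $\Pi_j\ge k-1$ hold with probability at least
$1-\eps(K)$, where $\eps(K)\to0$ as $K\to\infty$. If $k=1$, they hold trivially. On
this event the first $j$ entries of each sequence are determined by its entries of
size at least $k$, because any others equal $k-1$. Let $n\to\infty$ and then
$K\to\infty$.
\end{proof}

\subsection{Gains across a cut}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:delta}}]
By \eqref{eq:Htail} it suffices to show that $(k-\mu)/\sqrt v\to\infty$. Suppose
instead that $k\le\mu+x\sqrt v$ along a subsequence, for a fixed $x\ge2$. Since
$k\ge1$ and $\mu\le v$, we have $v\ge v_0$ for some $v_0>0$. Since $\eta$ is
nonincreasing, we may replace $k$ by $\lceil\mu+x\sqrt v\,\rceil$. We will show that
$\PP\{\Sigma\ge k\}$ tends to zero and also that it is bounded below.

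Fix $z\ge1$ and put $\ell=\lceil z\sqrt v\,\rceil$. Chebyshev's inequality gives
$\PP\{\Sigma<k\}\ge3/4$ and $\PP\{\Sigma\ge k+\ell\}\le z^{-2}$. By \eqref{eq:eta},
$u_l$ is nonincreasing, and
\[
\ell u_{k+2\ell}\le\sum_{l\ge k+\ell}u_l\le\frac{4}{3z^2},\qquad
u_k-u_{k+2\ell}\le\frac{2\ell\eta_k}{q}=\frac{2\ell\,T\eta_k}{v}.
\]
As $\PP\{\Sigma=l\}\le u_l$, it follows that
\[
\PP\{\Sigma\ge k\}\le\ell u_k+z^{-2}\le3z^{-2}+2(z+v_0^{-1/2})^2\,T\eta_k .
\]
Since $z$ is arbitrary, $\PP\{\Sigma\ge k\}\to0$.

For the lower bound, write $\Sigma=\sum_{l\ge1}lP_l$ in distribution, where the
$P_l$ are independent Poisson variables with means $\nu_l=\sum_i\theta_i^l/l$. Then
\[
\sum_ll^2\nu_l=v,\qquad \sum_ll^4\nu_l=\sum_i\big(\Var G_i+6(\Var G_i)^2\big)\le v+6v^2 .
\]
Let $w=\sqrt{12+2/v_0}$, and let $\Sigma_0$ be the sum of the terms with
$l\le w\sqrt v$. The omitted terms have total variance at most $v/2$ and total mean
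at most $\sqrt v$. Hence $W=(\Sigma_0-\EE\Sigma_0)/\sqrt v$ satisfies, for $t>0$,
\[
\frac{t^2}{4}\le\log\EE e^{tW}
=\sum_{l\le w\sqrt v}\nu_l\Big(e^{tl/\sqrt v}-1-\frac{tl}{\sqrt v}\Big)\le\frac{t^2e^{tw}}{2}.
\]
By the Paley--Zygmund inequality, $e^{tW}\ge\frac12e^{t^2/4}$ with probability at
least $\frac14\exp(-2t^2e^{2tw})$. Take $t=4(x+2)$. On this event $W\ge x+1$, so
$\Sigma\ge\mu+x\sqrt v$ and therefore $\Sigma\ge k$. This is the required
contradiction.
\end{proof}

\subsection{Poisson approximation}

Call $t$ \emph{good} if $H_t<k$, and \emph{bad} otherwise. By
Proposition~\ref{prop:cut}, $\Xi$ is additive when a word is cut at a good point.

\begin{proof}[\textbf{Proof of Lemma \ref{lem:poisson}}]
First consider one block, of length $\ell\le2n/M$. Write $\Xi=\Xi(X_{(0,\ell]})$,
$Z=\rho_k(\ell)$ and $\pi=\PP\{Z\ge1\}$. The error in Lemma~\ref{lem:add} vanishes at
a good cut, so $|\EE\rho_k(s+t)-\EE\rho_k(s)-\EE\rho_k(t)|\le\delta_k$. Arguing as in
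the proof of Theorem~\ref{thm:row}(i), we get, for every $\ell$,
\begin{equation}\label{eq:pi}
\pi\le\EE Z\le\ell\eta_k+\delta_k .
\end{equation}
We may assume $\pi\le1/2$, since otherwise the lemma is trivial.

If $Z\ge i$, then each interval of an optimal family in \eqref{eq:GK} with $j=i$ has
gain at least $\lambda_i\ge k$. So the block contains $i$ disjoint intervals of gain
at least $k$. Stop at the first time that such an interval is completed, and start
afresh. This shows $\PP\{Z\ge i\}\le\pi^i$, and hence
\begin{equation}\label{eq:two}
\EE[Z;Z\ge2]\le3\pi^2 .
\end{equation}

Next we compare $\EE\Xi$ with $\ell\iota$. Take $J$ consecutive blocks of length
$\ell$, with statistics $\Xi_i$ and $Z_i$, and cut their union at all good block
boundaries. A block with two good ends is a piece by itself. By Lemma~\ref{lem:add},
the remaining pieces contain at most $\sum(Z_i+1)$ solitons of length at least $k$,
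where the sum runs over the blocks with a bad end. Thus
\[
\Big\|\Xi(X_{(0,J\ell]})-\sum_{i=1}^J\Xi_i\Big\|_1\le
\sum_{i=1}^J(2Z_i+1)\one\{\text{block $i$ has a bad end}\}.
\]
By \eqref{eq:two}, each term on the right has mean at most $6\delta_k+6\pi^2$. Take
expectations, divide by $J$, and let $J\to\infty$. Theorem~\ref{thm:row}(i) and
Fatou's lemma give
\begin{equation}\label{eq:intensity}
\|\ell\iota-\EE\Xi\|_1\le6\delta_k+6\pi^2 .
\end{equation}

The vector $\Xi\one\{Z=1\}$ differs from $\Xi$ with probability at most $\pi^2$. It
has at most one point, so it is within $\pi^2$ in total variation of the Poisson
vector with the same mean. By \eqref{eq:two} and \eqref{eq:intensity}, that mean is
within $6\delta_k+9\pi^2$ of $\ell\iota$ in $\|\cdot\|_1$. Therefore
\[
\dtv(\Xi,\mathrm{Poi}(\ell\iota))\le C(\delta_k+\pi^2).
\]

Finally, cut $(0,n]$ into $M$ blocks of length at most $2n/M$. With probability at
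least $1-M\delta_k$ all cuts are good, and then $\Xi(X_{(0,n]})$ is the sum of the
independent block vectors. Add the $M$ errors and use \eqref{eq:pi}.
\end{proof}

\section{Top soliton lengths in the critical window}\label{sec:crit}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:col}(ii)}]
Put $Y^n_i(t)=n^{-1/2}\big(S_i(0,\lfloor nt\rfloor]-q\lfloor nt\rfloor\big)$ for
$0\le t\le1$. By Donsker's theorem, the centered processes $Y^n_i-\EE Y_i^n$ converge
jointly to the $B_i$. Hence $Y_i^n\Rightarrow Y_i$ for $i\in\A$. Describing a path by
the times at which it changes level, we see that $n^{-1/2}(L(0,lN)-nq)$ is given by
\eqref{eq:BLPP} with $Y^n$ in place of $Y$ and with no letters erased.

Let $\eps_n$ be the largest increment of $Y_i^n-Y_{i'}^n$ over a subinterval of
$[0,1]$, maximized over $i\notin\A$ and $i'\in\A$. Each of these processes is a
process with a continuous limit plus a drift that tends to $-\infty$. So
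$\eps_n\to0$ in probability. In the supremum, give the time spent on a letter outside
$\A$ to the nearest earlier letter of $\A$, or to the first letter of $\A$ if there is
no earlier one. This shows that erasing the letters outside $\A$ lowers the supremum
by at most $(lN+1)\eps_n$. The functional \eqref{eq:BLPP} is Lipschitz in the uniform
norm, so
\[
n^{-1/2}\big[S_0-np_0,\ L(0,N)-nq,\ldots,L(0,jN)-nq\big]\Rightarrow[B_0(1),\LL_1,\ldots,\LL_j].
\]
Lemma~\ref{lem:lpp}(i) turns this into the stated limit.

For $l\ge1$ we have $L(0,lN)\ge\max_iS_i$, and $p_i\le q$ for all $i$. Therefore
\[
|L(0,lN)-nq|\le2(lN+1)\max_{i,\,t\le n}|S_i(0,t]-tp_i| .
\]
After division by $\sqrt n$, all moments of the right side are bounded, so moments
converge. Lastly, $Y_a-Y_{a'}$ has unbounded variation for distinct $a,a'\in\A$, so
$\LL_l\to\infty$ as $l\to\infty$. The sequence $\Lambda_2,\Lambda_3,\ldots$ is
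nonnegative and nonincreasing, being a limit of such sequences. Its sum is infinite,
so every term is positive.
\end{proof}

\begin{remark}\label{rem:sharp}
In the window, the Poisson approximations of Theorem~\ref{thm:col}(i) and (iii) fail
for all large $j$. Choose $y>0$ with $\PP\{\Lambda_4>y\}>1/2$, and let
$k=\lceil y\sqrt n\,\rceil$. Then $\liminf\EE\rho_k(n)\ge2$, so
$\liminf n\eta_k\ge1$ and $\liminf\PP\{\Pi_j\ge k\}\ge1/(e\,j!)$. On the other hand,
\[
\limsup_{n\to\infty}\PP\{\lambda_j(n)\ge k\}\le\PP\{\LL_j-\LL_1\ge(j-1)y\}.
\]
Now $\LL_j$ is a supremum of Gaussian variables of variance at most $1$. Also
$\EE\LL_j=o(j)$, because each sum in \eqref{eq:BLPP} splits into $O(j)$ increments
over intervals of length at most $1/j$. By Gaussian concentration the last
probability is $\exp(-\Omega(j^2))$, which is eventually smaller than $1/(e\,j!)$.
\end{remark}

\section{Top soliton lengths in the supercritical regime}\label{sec:super}

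\subsection{Rotation and proof of Theorem \ref{thm:col}(iii)}

Here $T<\infty$ and $m\ne0$. Define the \emph{rotated} word by
$\hat X_t=X_t-m\bmod N$, and let $\hat\lambda_j(n)$ be its soliton lengths. Its most
likely letter is $0$, and the rotation does not change $q$, $T$, $\mu$ or $\eta_k$.
In this section $V$, $\Psi$, $\Xi$, $A^\pm$, $H$, $v$ and $\delta_k$ refer to
$\hat X$, while the counts $S_i$ refer to $X$. The approximate duality of
\cite[Section 7]{LLP} has the following exact counterpart.

\begin{lemma}\label{lem:dual}
Let $k\ge1$ and $1\le\ell\le n/2$. Outside an event of probability at most
$4\delta_k+2\ell\eta_k+12T/\ell$, the sequences $(\lambda_{j+1}(n))_{j\ge1}$ and
$(\hat\lambda_j(n))_{j\ge1}$ have the same entries of size at least $k$, and
\begin{equation}\label{eq:giant}
\lambda_1(n)=S_m-S_0+A_m^+(0)+A_m^-(n).
\end{equation}
\end{lemma}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:col}(iii)}]
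Choose $K$ and $k$ as in the proof of part (i), and let
$\ell=\lceil\sqrt{nT}\,\rceil$. Then $T/\ell\to0$ and $\ell/n\to0$, so the
exceptional probability in Lemma~\ref{lem:dual} tends to zero. Apply
Lemma~\ref{lem:poisson} to $\hat X$. The rest of the proof of part (i) now gives the
first assertion.

Suppose $s_n\to\infty$. By Proposition~\ref{prop:A},
$A_m^+(0)+A_m^-(n)=\mu+O(\sqrt v)$. We claim that $v=o(s_n^2)$. Note that
$s_n^2\ge nq(1-q)$. If $q\le3/4$, this gives $v/s_n^2\le4T/n$. If $q>3/4$, then
$v\le9(1-q)/(4q)$, which gives $v/s_n^2\le4/n$. By \eqref{eq:giant}, we may therefore
replace the normalized $\lambda_1(n)$ by
\[
U=\big(S_m-S_0-n(q-p_0)\big)/s_n ,
\]
which is asymptotically standard normal.

It remains to prove independence. Choose $M\to\infty$ with $M\delta_k\to0$ and
$M\le s_n^2$, and cut $(0,n]$ into $M$ blocks of length at most $2n/M$. Let $\Xi_i$
be the vector of block $i$, and let $U_i$ be its centered contribution to $U$. Then
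$\EE U_i^4\le C/M^2$, and $\PP\{\Xi_i\ne0\}=O(1/M)$ by \eqref{eq:pi}. Let $U_i'=U_i$
if $\Xi_i=0$. Otherwise let $U_i'$ be an independent sample from the law of $U_i$
given $\Xi_i=0$. Then $U'=\sum_iU'_i$ is independent of $(\Xi_i)_i$, and H\"older's
inequality gives
\[
\EE|U-U'|=O\big(M\cdot M^{-1/2}\cdot M^{-3/4}\big)\to0 .
\]
Outside an event of probability $\eps(K)+o(1)$, the vector
$[\lambda_2(n),\ldots,\lambda_{j+1}(n)]$ equals a fixed function of $\sum_i\Xi_i$.
Let $n\to\infty$ and then $K\to\infty$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:dual}}

By Proposition~\ref{prop:short} and \eqref{eq:pi}, the following hold outside an
event of the stated probability.
\begin{enumerate}
\item[(a)] The suprema defining $A^+_m(0)$ and $A_m^-(n)$ are attained by intervals
of length at most $\ell$.
\item[(b)] The points $\ell$ and $n-\ell$ are good, and neither $(0,\ell]$ nor
$(n-\ell,n]$ contains an interval of gain at least $k$.
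\end{enumerate}
By (b), every subinterval of $(0,n]$ of gain at least $k$ lies in $(\ell,n-\ell]$.

Let $V^+(s)$ and $V^-(u)$ be the quantities maximized in $A_m^+(0)$ and $A_m^-(n)$,
evaluated on $(0,s]$ and $(u,n]$ respectively. Shifting all levels by $m$ shows that
$L_X(0,jN)=L_{\hat X}(m,m+jN)$. For $j\ge1$, a path in $[m,m+jN]$ spends an interval
$(0,s]$ in $[m,\kappa]$, then an interval $(s,u]$ in $[N,jN]$, and then $(u,n]$ in
$[jN+1,jN+m]$. The zeros of $\hat X$ are the letters $m$ of $X$. So
Lemma~\ref{lem:lpp}(i), applied on both sides, gives
\[
S_0-S_m+\sum_{i\le j}\lambda_i(n)=\max_{0\le s\le u\le n}
\Big[V^+(s)+\sum_{i\le j-1}\lambda_i(\hat X_{(s,u]})+V^-(u)\Big].
\]
Subtract $(j-1)y$ and maximize over $j\ge1$:
\[
S_0-S_m+\lambda_1(n)+\sum_{i\ge2}(\lambda_i(n)-y)_+
=\max_{0\le s\le u\le n}\big[V^+(s)+\Psi_y(\hat X_{(s,u]})+V^-(u)\big].
\]
By \eqref{eq:Psi}, the right side is at most
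$A_m^+(0)+\Psi_y(\hat X_{(0,n]})+A_m^-(n)$. For $y\ge k-1$ this value is attained.
Indeed, by (a) we can maximize $V^+$ and $V^-$ with $s\le\ell$ and $u\ge n-\ell$, and
by (b) an optimal family in \eqref{eq:Psi} lies in $(\ell,n-\ell]$. Letting
$y\to\infty$ gives \eqref{eq:giant}. Subtracting \eqref{eq:giant} leaves
\[
\sum_{i\ge2}(\lambda_i(n)-y)_+=\sum_{i\ge1}(\hat\lambda_i(n)-y)_+\qquad
\text{for all } y\ge k-1,
\]
which is the other assertion. \qed

\section{Explicit laws and fluctuations of the rows}\label{sec:explicit}

\subsection{Proof of Theorem \ref{thm:explicit}}

For one color there is an exact description at every $n$.

\begin{prop}\label{prop:binary}
Let $\kappa=1$. Let $t_1<t_2<\cdots$ be the successive times at which the carrier of
capacity $k$ becomes filled with $1$'s, then with $0$'s, then with $1$'s, and so on.
For a word of length $n$ and $g\ge1$,
\[
L(0,g+1)-L(0,g-1)\ge k\iff t_g\le n .
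\]
In particular, $\lambda_j\ge k$ if and only if $t_{2j-1}\le n$.
\end{prop}

\begin{proof}
The extra letter of Lemma~\ref{lem:mono} starts as $0$. It changes to $1$ exactly
when a $1$ is read and the smaller carrier holds no $0$, and then the larger carrier
becomes filled with $1$'s. These are also the times at which only the larger carrier
scores, so that $\rho_k$ increases. Symmetrically, the extra letter changes back to
$0$ exactly when the larger carrier becomes filled with $0$'s. Thus $\rho_k\ge j$ if
and only if $t_{2j-1}\le n$. By Lemma~\ref{lem:lpp}(i), this is the claim for odd
$g$.

For $g=2j$, append $n+k$ letters $1$ to obtain a word $X'$. Then $\rho_k(X')\ge j+1$
if and only if $t_{2j}\le n$. Also $L_{X'}(0,2i)=L_X(0,2i-1)+n+k$ for $i\ge1$. Hence
$\lambda_{j+1}(X')=L_X(0,2j+1)-L_X(0,2j-1)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:explicit}}]
(i) Since $\eta_k$ is symmetric in $p$, we may compute it from \eqref{eq:eta}. The
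generating function of $\Sigma$ has its dominant pole at $1/\theta$, of order $r$.
This gives $\eta_k\sim q(1-\theta)\PP\{\Sigma=k\}\sim\alpha k^{r-1}\theta^k$ as
$k\to\infty$. For bounded $k$, both $n\eta_k$ and $\nu$ tend to infinity. Now apply
Theorem~\ref{thm:col}(i) and (iii).

(ii) The variable $\Lambda_j$ is the difference of the suprema \eqref{eq:BLPP} for
the alternating words $aa'aa'\cdots$ of lengths $g+2$ and $g$. It is unchanged when
$Y_a$ is subtracted from both processes. So $\Lambda_j/\sigma$ is a function of
$(Y_{a'}-Y_a)/\sigma$, which is a standard Brownian motion with drift $\beta$. As in
Section~\ref{sec:crit}, the same function of the same process is the limit of
$n^{-1/2}(L(0,g+1)-L(0,g-1))$ when $\kappa=1$ and $p_1-p_0=\beta/\sqrt n$.

Apply Proposition~\ref{prop:binary} with $k=\lceil y\sqrt n\,\rceil$ and $t_0=0$. The
differences $t_i-t_{i-1}$ are independent. Each is the time at which a simple random
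walk with drift $\pm\beta/\sqrt n$, held back at $0$, first reaches $k$. After
division by $n$ it converges in law to the time $\tau_i$ at which reflected Brownian
motion with drift $\pm\beta$ first reaches $y$. This time has a continuous law that
depends continuously on $y$. Its Laplace transform is $f(0)/f(y)$, where
$\frac12f''\pm\beta f'=sf$ and $f'(0)=0$. Solving this equation gives the stated
formula. For $\beta=0$, expand
\[
\cosh^{-g}(y\sqrt{2s})=2^g\sum_{i\ge0}(-1)^i\binom{g+i-1}{i}e^{-(g+2i)y\sqrt{2s}}
\]
and invert term by term. The function $e^{-z\sqrt{2s}}$ is the transform of the law
with distribution function $t\mapsto 2(1-\Phi(z/\sqrt t))$.

(iii) We have $\lambda_j\ge k$ if and only if $\rho_k\ge j$. By
Theorem~\ref{thm:row}(ii), this event has probability $1-o(1)$ if
$n\eta_k\ge(1+\eps)j$, and probability $o(1)$ if $n\eta_k\le(1-\eps)j$. If $q$ is
attained once, use the asymptotics of $\eta_k$ found in (i). If it is attained
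$d\ge2$ times, then $\sum_kh_kx^k=\prod_i(1-p_ix)^{-1}$ shows that $q^{-k}h_k$ is a
polynomial in $k$ of degree $d-1$, up to an exponentially small error. Hence
$\eta_k\sim(d-1)q/k^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:row}(iii)}

By Theorem~\ref{thm:row}(ii), there is an absolute constant $K\ge1$ such that
$\PP\{\rho_k(\ell)\ge7\}\ge1/2$ for $\ell=\lceil K/\eta_k\rceil$. We claim that, for
some $c_\kappa>0$,
\begin{equation}\label{eq:small}
\PP\{\rho_k(\ell)\le1\}\ge c_\kappa\qquad\text{for all $p$ and $k$}.
\end{equation}
Suppose that this probability tends to zero along a sequence of pairs $(p,k)$.
Passing to a subsequence, we are in one of three cases, and each is contradictory.

If $\ell$ is bounded, note that a constant word has $\rho_k\le1$, and that some
constant word has probability at least $N^{-\ell}$. If $\ell\to\infty$ and
$\ell/T\to\infty$, then Theorem~\ref{thm:col}(i) and (iii), with $n=\ell$, bound the
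probability below by $e^{-K-1}-o(1)$. Otherwise Theorem~\ref{thm:col}(ii) applies
with $n=\ell$. Since every $\Lambda_l$ is positive and $\EE\rho_k(\ell)\le K+2$, the
ratio $k/\sqrt\ell$ stays above some $y>0$. Now $\Lambda_2$ is at most a constant
times $\max_{a,a'\in\A}\|Y_a-Y_{a'}\|_\infty$. For fixed $a'$ these differences form
a nondegenerate Brownian motion with drift, so $\PP\{\Lambda_2<y\}>0$. This proves
\eqref{eq:small}.

Cut $(0,n]$ into $\lfloor n/\ell\rfloor$ blocks of length $\ell$ and a remainder. Let
$\varphi_i$ be the conditional expectation of $\rho_k(n)$ given the $i$th block. The
blocks are independent, so $\Var\rho_k(n)\ge\sum_i\Var\varphi_i$. By
\eqref{eq:three}, $\varphi_i-Z_i$ is within $2$ of a constant. We have $Z_i\le1$ with
probability at least $c_\kappa$, and $Z_i\ge7$ with probability at least $1/2$. Hence
$\Var\varphi_i\ge2c_\kappa$, and $\Var\rho_k(n)$ is at least of order $n\eta_k$.
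Theorem~\ref{thm:row}(ii) gives the matching upper bound.

Finally, cut $(0,n]$ into $M=\lfloor\sqrt{n\eta_k}\rfloor$ blocks of nearly equal
length. By \eqref{eq:R}, $\Var R=o(\Var\rho_k(n))$. By Theorem~\ref{thm:row}(ii),
$\sum_i\EE(Z_i-\EE Z_i)^4\le C(n\eta_k)^2/M$. Lyapunov's theorem therefore applies to
$\sum_iZ_i$, and Theorem~\ref{thm:row}(i) supplies the centering. \qed

\appendix

\section{Proofs of combinatorial lemmas}\label{app}

\subsection{Nested carriers}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:mono}}]
The case $k=1$ is immediate. For $k\geq 2$, suppose that one carrier consists of the
other and one extra letter. On reading $x$, either both eject the same letter or the
larger ejects its extra letter. In both cases the inclusion persists. A carrier
scores exactly when it holds a letter smaller than $x$, so the larger scores whenever
the smaller does. Now use $\rho_k=E_k-E_{k-1}$.
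\end{proof}

\subsection{Extracting the columns from passage times}

We use the standard exchange inequality
\begin{equation}\label{eq:monge}
L(a,b)+L(a',b')\ge L(a,b')+L(a',b)\qquad(a\le a'\le b\le b').
\end{equation}
To prove it, take optimal paths in $[a,b']$ and $[a',b]$. Their pointwise minimum and
maximum are paths in $[a,b]$ and $[a',b']$ with the same total weight. For
$\ell\ge0$, put
\[
D(\ell)=L(0,\ell+N)-L(0,\ell),\qquad \tilde D(\ell)=L(-\ell-N,0)-L(-\ell,0).
\]
By periodicity, $D(\ell)=L(-N,\ell)-L(0,\ell)$ and
$\tilde D(\ell)=L(-\ell,N)-L(-\ell,0)$. So \eqref{eq:monge} shows that $D$ and
$\tilde D$ are nonincreasing. They agree at multiples of $N$.

\begin{proof}[\textbf{Proof of Lemma \ref{lem:lpp}}]
Fix $k\ge1$ and define
\[
F_t(b)=\max\{L_{(0,t]}(-jN,b)-jk:\ j\in\Z,\ -jN\le b\}.
\]
Then $F_t$ is nondecreasing, $F_t(b+N)=F_t(b)+k$, and $F_0(b)=k\lfloor b/N\rfloor$.
Let $w_t$ be the multiset with $F_t(b)-F_t(b-1)$ copies of the letter $\chi(b)$, for
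$1\le b\le N$. Thus $w_0$ consists of $k$ zeros. Splitting on the last level of the
path gives
\[
F_t(b)=\max_{a\le b}\big[F_{t-1}(a)+\one\{\chi(a)=X_t\}\big].
\]
So $F_t$ is obtained from $F_{t-1}$ as follows. For each level $a$ of color $X_t$,
add $1$ on $[a,a')$, where $a'$ is the first level after $a$ whose color occurs in
$w_{t-1}$. This inserts $X_t$ and ejects $\chi(a')$, so $w_t$ is the carrier of
capacity $k$. If $k>n$, then $F_n(b)=L(0,b)$ for $0\le b\le\kappa$, which proves (ii).

Level $0$ is raised at time $t$ exactly when $w_{t-1}$ has no letter smaller than
$X_t$, that is, when the carrier does not score. Hence $F_n(0)=n-E_k$. By
\eqref{eq:FOY} and periodicity,
\[
\max_{j\ge0}\,[L(0,jN)-jk]=S_0+\sum_j(\lambda_j-k)_+ .
\]
This also holds for $k=0$, when both sides equal $n$. Since $D$ is nonincreasing, the
left side is $S_0+\sum_{j\ge1}\big(D((j-1)N)-k\big)_+$. These sums, over all $k\ge0$,
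determine a partition. So $\lambda_j=D((j-1)N)$, which is (i).
\end{proof}

\subsection{Almost additivity}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:add}}]
Put $y=k-1/2$. By Lemma~\ref{lem:lpp}(i), $\rho_k(XY)$ is the unique maximizer of
$j\mapsto L_{XY}(0,jN)-jy$. Splitting the path at the cut and using periodicity, we
can write the maximum as
\[
\max\Big\{\Big[L_X(0,\ell)-\frac{y\ell}{N}\Big]+\Big[L_Y(-\ell',0)-\frac{y\ell'}{N}\Big]:
\ \ell,\ell'\ge0,\ \ell+\ell'\in N\Z\Big\}.
\]
A maximizing pair satisfies $\ell+\ell'=N\rho_k(XY)$.

Write $\rho=\rho_k(X)$, and let $D$ refer to $X$. Replacing $\ell$ by $\ell+N$ does
not increase the value, so $D(\ell)<y$. If $\rho\ge1$, then
$D((\rho-1)N)=\lambda_\rho(X)>y$, and monotonicity gives $\ell>(\rho-1)N$. This is
trivial if $\rho=0$. Similarly, either $\ell<N$ or $D(\ell-N)>y$. Since
$D(\rho N)=\lambda_{\rho+1}(X)<y$, in both cases $\ell<(\rho+1)N$. Thus
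$|\ell-N\rho_k(X)|<N$.

The same argument, with the function $\tilde D$ of $Y$, gives
$|\ell'-N\rho_k(Y)|<N$. So the integer $\rho_k(XY)-\rho_k(X)-\rho_k(Y)$ has absolute
value less than $2$.
\end{proof}

\end{document}
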